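\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Approximating 1 by Unit Fractions\\ Beyond the Square-Root Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Given finitely many unit fractions, not necessarily distinct, whose total exceeds $K$, how small a gap below $1$ must one of their subsums achieve? Korsky showed that the gap is at most $\exp(-c\sqrt{K\log K})$. We improve the power of $K$, obtaining $\exp(-K^{1/2+\eta})$ for an absolute constant $\eta>0$ and all large $K$. A larger gap would produce a lattice vector with a short residue modulo each of many denominators. We rule this out by comparing upper and lower bounds for the number of independent quadratic and cubic forms in the residues.
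\end{abstract}

\section{Introduction}

For a finite multiset $A$ of positive integers, put
\[
 \R(A)=\sum_{a\in A}\frac1a,
 \qquad
 \varepsilon(A)=1-\max\{\R(S):S\subseteq A,\ \R(S)\le1\},
\]
where $S$ may contain each integer at most as often as $A$ does.

Erd\H{o}s and Graham \cite[Section~4]{EG} showed that $\varepsilon(A)\ll K^{-2}$ whenever $\R(A)>K$, and asked if $K^{-2}$ can be replaced by $e^{-cK}$. The best previous bound is $\exp(-c\sqrt{K\log K})$, due to Korsky \cite{Korsky}. We improve it by a power of $K$ in the exponent.

\begin{theorem}\label{thm:main}
For some absolute constants $\eta>0$ and $K_0$, the following holds. If $K\ge K_0$ and $A$ is a finite multiset of positive integers with $\R(A)>K$, then
\[
 \varepsilon(A)\le\exp\bigl(-K^{1/2+\eta}\bigr).
\]
\end{theorem}

We do not compute $\eta$, and the proof gives only a small value. The question of Erd\H{o}s and Graham, which corresponds to $\eta=1/2$ up to a constant in the exponent, remains open. No larger $\eta$ is possible: with $p-1$ copies of each prime $p\le y$ no subsum equals $1$, so $\varepsilon(A)\ge\prod_{p\le y}p^{-1}=\exp(-(1+o(1))K\log K)$.

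For distinct denominators one can ask for a subsum equal to $1$. That problem was treated by Croot \cite{Croot}, Bloom \cite{Bloom}, and Liu and Sawhney \cite{LS}, using Fourier methods. Korsky's proof is also Fourier analytic. With $x=\log(1/\varepsilon(A))$, it needs to know that no large integer of size $e^{O(x)}$ lies within about $x$ of a multiple of most denominators. Counting divisors shows this only when there are roughly $x^2$ denominators or more, which accounts for the square root.

We do not exclude a single such integer. After Korsky's reduction of the multiplicities, we use the subspace flatness theorem of Reis and Rothvoss \cite{RR} to show that a gap requires a whole lattice of them, of rank close to $x$. We then multiply these integers together. The use of polynomials with small coefficients and a prescribed multiple zero is familiar from Coppersmith's method \cite{Cop} and the decoding of Chinese remainder codes \cite{GSS}. Section~\ref{sec:statements} states two estimates, Section~\ref{sec:sum} deduces the theorem from them, and the remaining sections prove them.

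Logarithms are natural, and $U\ll V$ means $U=O(V)$. For a lattice $\Lambda$, we write $\Lambda^*$ for its dual and $\det\Lambda$ for its covolume in its span, with $\det\{0\}=1$. Sublattices may have any rank.

\section{Reducing the multiplicities}\label{sec:reduction}

Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of multisets $A$ and numbers $K\to\infty$ such that $\R(A)>K$ and
\[
 N=\varepsilon(A)^{-1},\qquad x=\log N\le K^{1/2+o(1)}.
\]

We apply the reduction of \cite[Section~2]{Korsky}. Delete from $A$ a subset with reciprocal sum $1-1/N$. Any remaining $n\ge N$ could have been added to that subset, so all remaining denominators are below $N$. Now, for as long as possible, merge $p$ copies of $1/n$ into one copy of $1/(n/p)$, where $p$ is a prime factor of $n$. Every subsum of the new multiset is a subsum of the old one. In particular the denominator $1$ never appears. Write $m_n$ for the final multiplicities, and $P^-(n)$, $P^+(n)$ for the least and greatest prime factors of $n$. Then
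\begin{equation}\label{eq:standing}
 2\le n<N,\qquad m_n<P^-(n),\qquad \sum_n\frac{m_n}n>K-1,
\end{equation}
and there is no subsum in $(1-1/N,1)$. The sum in \eqref{eq:standing} is less than $N$, so $x\to\infty$.

From now on every object depends on the member of the sequence. We assume that $x$ is large and pass to subsequences freely. We write $U\lesssim V$, or $V\gtrsim U$, if $U\le x^{o(1)}V$. The $o(1)$ is uniform in the denominators, vectors and subspaces under discussion. In this notation,
\begin{equation}\label{eq:mass}
 \sum_n\frac{m_n}n\gtrsim x^2.
\end{equation}

\section{Two estimates for groups of denominators}\label{sec:statements}

The \emph{mass} of a set of denominators is the sum of $m_n/n$ over that set. A \emph{group of level $\alpha$} is a set of denominators satisfying $\alpha\le m_n/n<2\alpha$.

A \emph{system} on a set $S$ of denominators consists of vectors $u_n$ $(n\in S)$ that generate a lattice $\Lambda$ of rank $d\le3x$ in a Euclidean space, and a vector $t\in\Lambda$ with $|t|\le e^{O(x)}$. We identify the span of $\Lambda$ with $\RR^d$ and put
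\[
 a_n=t+nu_n.
\]
Thus $a_n$ is a residue of $t$ modulo $n\Lambda$. The system has \emph{radius} $R$ if $|a_n|\le R$ for all $n\in S$. Its \emph{weight} is $\log\det\Lambda$.

\begin{lemma}\label{lem:construct}
Let $\G$ be a group of level $\alpha$ and mass at least $5$. Let $E\subseteq\G$ have $\ell$ elements, where $x^{3/2}\le\ell\le x^{10}$. Put
\[
 \beta=\min\{\alpha,2/\ell\},\qquad H=\frac{x\log^4x}{\beta\ell},
\]
and suppose that $\beta n\ge\log^5x$ for all $n\in E$. Then there are numbers $1\le D\le3x$ and $R\ll D\log^3x/(\beta\ell)$ with the following properties.
\begin{enumerate}
\item[(i)] There is a system of weight at least $D/2$ and radius $R$ on at least half of $E$.
\item[(ii)] Some integer $q$ with $H<|q|\le e^{3x}$ has $\dist(q,n\Z)\le2R\le H$ for at least a quarter of the $n\in E$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:main}
Let $E$ be a set of at most $x^2$ denominators such that
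\begin{equation}\label{eq:E}
 n\gtrsim x^2\quad(n\in E),\qquad
 \#\{n\in E:n\mid q\}\lesssim\log(2|q|)\quad(q\in\Z,\ q\ne0).
\end{equation}
Then no set $S\subseteq E$ with $\#S\gtrsim x^2$ carries a system of weight $\gtrsim x$ and radius $\lesssim x$.
\end{proposition}

The proposition is the source of the power saving, and its proof has two stages. If the radius is a little below $x$, then products of two coordinates of $a_n$ are smaller than $n$. This leaves room for only about $x$ independent quadratic forms in the $a_n$, which turns out to be too few. It follows that, at radius $x$, no small subspace passes close to many of the $a_n$. On the other hand, products of three coordinates are smaller than $n^2$, which limits the number of independent cubic forms. Using the first stage, we construct more cubic forms than this limit permits.

\section{Bounding the total reciprocal sum}\label{sec:sum}

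\subsection{The mass of one group}

The denominators with $n\le x^{8/5}$ or $m_n\le2\log^5x$ have mass $O(x^{8/5})$. By Rankin's trick, those with $n>e^{\sqrt x}$ and $P^+(n)\le x^3$ have mass at most
\[
 x^3e^{-\sqrt x/\log x}\prod_{p\le x^3}\bigl(1-p^{-1+1/\log x}\bigr)^{-1}=o(1).
\]
Discard all of these. Divide the rest into $O(x)$ groups whose levels are distinct powers of two. The groups with mass below $5$, or with fewer than $x^{8/5}$ elements, have total mass $O(x^{8/5})$, and we discard them too.

Let $\G$ be a remaining group, of level $\alpha$. Suppose that every $n\in\G$ can be written as $bw$, where $b\le B$ and $w$ is a product of at most $k\le2$ primes. If $0\le Y<|q|\le e^{3x}$, then
\begin{equation}\label{eq:count}
 \#\{n\in\G:\dist(q,n\Z)\le Y\}\ll x^k\bigl(B+Y\log(2B)\bigr).
\end{equation}
Indeed, each $b$ has at most $1+2Y/b$ multiples within $Y$ of $q$. These are nonzero, and each has $O(x)$ prime factors. By \eqref{eq:standing}, we may always take $k=1$ and $B=1/\alpha$.

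Let $\ell=\lceil x^{3/2}\rceil$ if $\alpha\ge x^{-10}$, and $\ell=\lceil x^9\rceil$ otherwise. Then $\#\G\ge\ell$, and Lemma~\ref{lem:construct} applies to every $\ell$-element subset of $\G$. A random such subset has at least $\ell/4$ elements in a given set of density below $1/100$ with probability at most $2^\ell100^{-\ell/4}=o(e^{-3x})$. So by part (ii), some $q$ with $H<|q|\le e^{3x}$ has $\dist(q,n\Z)\le H$ for at least $\#\G/100$ elements $n\in\G$. By \eqref{eq:count},
\begin{equation}\label{eq:group}
 \sum_{n\in\G}\frac{m_n}n\ll\alpha x^k\bigl(B+H\log(2B)\bigr).
\end{equation}

\paragraph{Small levels.}
If $\alpha<x^{-10}$, then $\alpha H\le x^{-7}$. For each of the $O(\sqrt x)$ such levels with $\alpha\ge e^{-\sqrt x}$, the bound \eqref{eq:group} with $k=1$ is $O(x)$. If $\alpha<e^{-\sqrt x}$, then every $n\in\G$ exceeds $e^{\sqrt x}$, so $P^+(n)>x^3$. Take $w=n$ if $n$ is prime, and $w=P^-(n)P^+(n)>x^3m_n$ otherwise. This allows $k=2$ and $B=1/(\alpha x^3)$, and \eqref{eq:group} is $O(1)$. Thus the levels below $x^{-10}$ have total mass $O(x^{3/2})$.

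\paragraph{Large levels.}
If $\alpha\ge x^{-10}$, then $\alpha H\le(1+\alpha x)\log^4x$, and \eqref{eq:group} gives
\begin{equation}\label{eq:large}
 \sum_{n\in\G}\frac{m_n}n\ll x(1+\alpha x)\log^5x.
\end{equation}

\subsection{Deduction of the theorem}

There are $O(\log x)$ large levels. By \eqref{eq:mass}, one of the corresponding groups $\G$ has mass $\gtrsim x^2$. Hence $\#\G\gtrsim x^2$, and $\alpha\gtrsim1$ by \eqref{eq:large}. Let $E$ consist of the
\[
 \ell=\bigl\lfloor\min\{\#\G,x^2\}/\log^6x\bigr\rfloor
\]
largest elements of $\G$. Each is at least $\#\G/2$, and each is a prime times an integer at most $1/\alpha$. Therefore \eqref{eq:E} holds.

Apply Lemma~\ref{lem:construct}, now with $\beta=2/\ell$, so that $R\lesssim D\le3x$. Part (ii) and \eqref{eq:count} give $\ell\lesssim x(1+R)$, whence $D\gtrsim x$. The system in part (i) then contradicts Proposition~\ref{prop:main}. This proves Theorem~\ref{thm:main} once Lemma~\ref{lem:construct} and Proposition~\ref{prop:main} are established.

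\section{Proof of the lattice construction}\label{sec:construct}

We use the following theorem. It answers, up to logarithms, a question arising from work of Kannan and Lov\'asz \cite{KL}, and rests on the reverse Minkowski theorem \cite{RSD}.

\begin{theorem}[Reis and Rothvoss \cite{RR}]\label{thm:RR}
There is an absolute constant $C$ with the following property. Let $\Gamma\subset\RR^\ell$ be a lattice of full rank, and let $\mathcal C$ be a convex body having a translate disjoint from $\Gamma$. Then there is an orthogonal projection $\pi$ onto a subspace of dimension $D\ge1$ such that $\pi\Gamma$ is a lattice and
\[
 \vol_D(\pi\mathcal C)\le\bigl(C\log^3(2\ell)\bigr)^D\det(\pi\Gamma).
\]
\end{theorem}

\paragraph{A body without lattice points.}
There is a subsum $\sigma$, using no denominator from $E$, with $|\sigma+\beta\ell/2-1|\le2\beta$. If $\beta=2/\ell$, take $\sigma=0$. Otherwise $\G\setminus E$ has mass at least $1$ and all its fractions are below $2\beta$, so we can add them one at a time. Since $1/N\le\beta$, the number $\tau=(1-\sigma-1/(2N))/\ell$ lies in $[\beta/4,3\beta/4]$. Put
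\[
 \Gamma=\prod_{n\in E}\frac1n\Z,\qquad
 \mathcal C=\Bigl\{y\in\RR^E:\ |y_n|\le\frac\beta4\ (n\in E),\ \Bigl|\sum_ny_n\Bigr|\le\frac1{4N}\Bigr\}.
\]
A point $(k_n/n)$ of $\Gamma$ in $(\tau,\ldots,\tau)+\mathcal C$ would have $0\le k_n\le m_n$ and $\sigma+\sum k_n/n\in(1-1/N,1)$. There is no such point, so Theorem~\ref{thm:RR} provides $\pi$ and $D$. Let $u_n=\pi(e_n/n)$, where the $e_n$ are the coordinate vectors.

\paragraph{Choosing coordinates.}
The body $\pi\mathcal C$ contains $Z=\sum_j[-1,1]z_j$, where $z_j$ runs over the nonzero vectors among
\[
 \frac\beta{16\ell}(nu_n-n'u_{n'}),\qquad \frac{nu_n}{8N\ell}\qquad(n,n'\in E).
\]
Following Lewis \cite{Lewis}, apply a linear map of determinant $1$ that minimizes $\sum|z_j|$. A minimizer exists because the $z_j$ span $\RR^D$. The first variation gives $\sum z_jz_j^{\mathsf T}/|z_j|=\lambda I$, where $\lambda=D^{-1}\sum|z_j|$. By the Cauchy--Binet formula and Hadamard's inequality,
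\[
 \lambda^D=\sum_{\#J=D}\frac{\det(z_j:j\in J)^2}{\prod_{j\in J}|z_j|}
 \le\sum_{\#J=D}|\det(z_j:j\in J)|\le\vol Z.
\]
Rescale so that the lattice generated by the $u_n$ has determinant $e^D$. Then $\sum|z_j|\ll D\log^3x$. So for a suitable $n_0\in E$, the vectors $t=-n_0u_{n_0}$ and $a_n=t+nu_n$ satisfy
\begin{equation}\label{eq:l1}
 |t|\le e^{2x},\qquad \sum_{n\in E}|a_n|\ll\frac{D\log^3x}\beta.
\end{equation}
As $\beta n\ge\log^5x$, we have $\sum|a_n|/n\le D/\log x$, and hence
\begin{equation}\label{eq:product}
 \prod_{n\in J}\frac{|a_n|}n\le e^{D/\log x}\qquad(J\subseteq E).
\end{equation}

\paragraph{Part (i).}
Expand the determinant of $D$ independent vectors $u_n=(a_n-t)/n$. Terms containing $t$ twice vanish, so $e^D\le(1+D|t|)e^{D/\log x}$. Since $D\le x^{10}$, it follows that $D\le3x$.

By \eqref{eq:l1}, there is a positive $R\ll D\log^3x/(\beta\ell)$ for which $S=\{n:|a_n|\le R\}$ contains at least half of $E$. Let $\Lambda$ be generated by the $u_n$ with $n\in S$. It contains $t$, since $n_0\in S$. Complete a basis of $\Lambda$ to a basis of $\RR^D$ using further vectors $u_n$. Each of these equals $a_n/n$ modulo the span of $\Lambda$. Thus \eqref{eq:product} gives $e^D\le e^{D/\log x}\det\Lambda$, and the weight is at least $D/2$.

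\paragraph{Part (ii).}
Let $d\ge1$ be the rank of $\Lambda$. The quadratic form
\[
 f\longmapsto\frac1{\#S}\sum_{n\in S}\ip f{a_n}^2+\frac{R^2}d|f|^2
\]
on the span of $\Lambda$ has trace at most $2R^2$, so its determinant is at most $(2R^2/d)^d$. Since $\det\Lambda^*\le1$, Minkowski's theorem gives a nonzero $f\in\Lambda^*$ at which the form is at most $2R^2$. Then $|f|\le\sqrt{2d}$, and $|\ip f{a_n}|\le2R$ for at least half of $S$. The integer $q=\ip ft$ is congruent to $\ip f{a_n}$ modulo $n$, and $|q|\le e^{3x}$. Finally, $\ip f{u_n}\ne0$ for some $n\in S$, and so $|q|\ge n-R\sqrt{2d}\ge n/2>H$. The last two inequalities use $\ell\ge x^{3/2}$ and $\beta n\ge\log^5x$. This proves Lemma~\ref{lem:construct}.

\section{Systems of small radius}\label{sec:small}

In the rest of the paper, $E$ is as in Proposition~\ref{prop:main}, and all systems are on subsets of $E$. The letter $c$ denotes a fixed number in $(0,1)$. To \emph{restrict} a system to a subset $T$, keep only the $u_n$ with $n\in T$, choose $n_0\in T$, and replace $t$ by $-n_0u_{n_0}$. This replaces $a_n$ by $a_n-a_{n_0}$.

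\subsection{Normalizing a system}

\begin{lemma}\label{lem:span}
Suppose a system on $S$ has rank $d\ge1$, nonnegative weight, and radius $R\lesssim x$. If $T\subseteq S$ and $\#T\ge x^{1+c}$, then the $a_n$ with $n\in T$ span a space of dimension greater than $d/5$.
\end{lemma}

\begin{proof}
We may assume that $R\ge1$. Suppose the span $V$ has dimension $k\le d/5$. Then
\[
 \det(\Lambda^*\cap V^\perp)=\frac{\det(\Lambda\cap V)}{\det\Lambda}\le R^k.
\]
Minkowski's theorem gives a nonzero $f\in\Lambda^*\cap V^\perp$ with $|f|\le\sqrt d\,R^{1/4}\lesssim x^{3/4}$. Every $n\in T$ divides $\ip ft$, so $\ip ft=0$ by \eqref{eq:E}. Now $n|\ip f{u_n}|=|\ip f{a_n}|\lesssim x^{7/4}$ for every $n\in S$. Hence $f$ is orthogonal to every $u_n$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:normal}
Suppose there is a system on $S_0$ of weight $\gtrsim x$ and radius $R_0\lesssim x$, where $\#S_0\ge x^{1+c}$. Then some $S\subseteq S_0$ with $\#S\gtrsim\#S_0$ carries a system of radius $R\lesssim R_0$ with the following properties, in which $v_n=a_n/R$.
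\begin{enumerate}
\item[(a)] The rank is $\gtrsim x$, and every sublattice of $\Lambda$ has determinant at least $1$.
\item[(b)] $(\#S)^{-1}\sum_{n\in S}\ip f{v_n}^2\lesssim|f|^2/x$ for all $f\in\RR^d$.
\item[(c)] $|v_n|\gtrsim1$ for at least half of the $n\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the current system have weight $h$ and radius $R$, and let $\Sigma$ be the average of $v_nv_n^{\mathsf T}$, so that $\tr\Sigma\le1$. Apply the contraction $(I+h\Sigma)^{-1/2}$. The weight stays at least $h/2$, and the new average is at most $I/h$.

Next choose a sublattice $\Lambda_0$ of least determinant, allowing $\{0\}$. It is primitive and proper, and $\det\Lambda_0\le1$. Project onto its orthogonal complement. The weight does not decrease, the upper bounds are preserved, and every sublattice now has determinant at least $1$.

Let $d$ be the new rank. By Minkowski's theorem there is a nonzero $f\in\Lambda^*$ with $|f|\le\sqrt d\,e^{-h/(2d)}$. One of the integers $\ip f{a_n}$ is nonzero, since otherwise \eqref{eq:E} would give $\ip ft=0$ and then $\ip f{u_n}=0$ for all $n$. Thus $e^{h/(2d)}\le R\sqrt d$, and $d\gg h/\log x$. Also $R\ge1$, since some $a_n$ is a nonzero lattice vector. We have obtained (a) and (b).

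Put $L=\exp(\sqrt{\log x})$. If at least half of the $v_n$ have length at least $1/L$, we are done. Otherwise restrict to the shorter ones and double all vectors. The new system has radius $4R/L$. Its rank is at least $d/5-1$ by Lemma~\ref{lem:span}, so by (a) its weight is at least $(d/5-1)\log2\gg h/\log x$. Start again with this system. The radius cannot fall below $1$, so there are $O(\sqrt{\log x})$ rounds. Over that many rounds, the bounds for the weight, for $\#S$ and for $|t|$ deteriorate only by factors $x^{o(1)}$.
\end{proof}

\subsection{The quadratic argument}

\begin{proposition}\label{prop:small}
No set of at least $x^{1+c}$ elements of $E$ carries a system of weight $\gtrsim x$ and radius $\lesssim x^{1-c}$.
\end{proposition}

Suppose otherwise, and normalize by Lemma~\ref{lem:normal}. Let $T$ be the set of $n$ in part (c). We will shrink $T$ twice, each time by a factor of at most two, so (b) continues to hold for averages over $T$. Let $W$ be the space of functions $n\mapsto\ip f{v_n}$ on $T$. For spaces of functions $X$ and $Y$, we write $XY$ for the span of their pointwise products.

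\paragraph{There are few quadratic forms.}
Choose $s\ll x$ with $2^{-s}(1+|t|^2)\le1/4$. We claim that some space of dimension at most $s$ contains $a_na_n^{\mathsf T}$ for at least half of the $n\in T$.

If not, we can choose $n_1,\ldots,n_s$ in turn so that $a_{n_i}a_{n_i}^{\mathsf T}$ is outside the span of $tt^{\mathsf T}$ and the earlier matrices. At least half of $T$ is available at each step. We use this freedom, in the manner of \cite{AW}, to control $\Theta=\sum_iv_{n_i}v_{n_i}^{\mathsf T}$. For $|v|\le1$, the Golden--Thompson inequality $\tr e^{X+Y}\le\tr(e^Xe^Y)$ for symmetric matrices gives
\[
 \tr e^{\Theta+vv^{\mathsf T}}\le\tr e^\Theta+2v^{\mathsf T}e^\Theta v.
\]
By (b), some available choice multiplies $\tr e^\Theta$ by at most $1+x^{-1+o(1)}$. After $s$ steps, the operator norm of $\Theta$ is therefore $\lesssim1$.

The subset sums of the $1/n_i$ lie in $[0,1]$. By the pigeonhole principle, there are $k_i\in\{0,\pm1\}$, not all zero, with $|\sum k_i/n_i|\le2^{1-s}$. The symmetric matrix
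\[
 \Phi=\sum_i\frac{k_i}{n_i}\bigl(a_{n_i}a_{n_i}^{\mathsf T}-tt^{\mathsf T}\bigr)
\]
is nonzero, and its operator norm is at most $x^{-2+o(1)}R^2+1/2<1$. Since $a_n=t+nu_n$, it maps $\Lambda^*$ into $\Lambda$. Let $V$ be its image and $\Lambda'=\Lambda\cap V$. The projection of $\Lambda^*$ onto $V$ is $(\Lambda')^*$, so $\Phi$ maps $(\Lambda')^*$ injectively into $\Lambda'$. Hence $|\det\Phi|_V|\ge(\det\Lambda')^2\ge1$, a contradiction.

This proves the claim. After shrinking $T$, we have $\dim W^2\ll x$.

\paragraph{There are few forms of any fixed degree.}
We use Petridis's proof of Pl\"unnecke's inequality \cite{Petridis}, for vector spaces as in \cite{Lecouvey}. By Lemma~\ref{lem:span}, $\dim W\gtrsim x$. Choose a nonzero subspace $X\subseteq W$ minimizing $\kappa=\dim(XW)/\dim X$, so that $\kappa\lesssim1$. Then
\begin{equation}\label{eq:petridis}
 \dim(XWY)\le\kappa\dim(XY)
\end{equation}
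for every space of functions $Y$. To see this, let $Y=Y'+\RR y$ and $X'=\{g\in X:gy\in XY'\}$. Passing from $Y'$ to $Y$ increases $\dim(XY)$ by $\dim X-\dim X'$. It increases $\dim(XWY)$ by at most $\dim(XW)-\dim(X'W)\le\kappa(\dim X-\dim X')$. So \eqref{eq:petridis} follows by induction, and gives $\dim(XW^j)\le\kappa^j\dim X$.

Let $T'$ be the union of the supports of the functions in $X$. Some member of $X$ is nonzero throughout $T'$, so the restriction of $W^j$ to $T'$ has dimension at most $\kappa^j\dim X$. Removing $T'$ lowers $\dim W$ by at least $\dim X$. Repeat the argument on the remaining points until at least half of $T$ has been removed, and replace $T$ by the union of the removed sets. The dimensions of the spaces $X$ sum to at most $d$, so now
\begin{equation}\label{eq:growth}
 \dim W^j\lesssim x\qquad\text{for every fixed }j.
\end{equation}

\paragraph{Many points lie in a small subspace.}
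Put $G(n,r)=\ip{v_n}{v_r}$ for $n,r\in T$. The matrix $(G(n,r)^2)$ has rank $\lesssim x$ and trace $\gtrsim\#T$. By the Cauchy--Schwarz inequality for its eigenvalues, $G^4$ has average $\gtrsim1/x$. By (b), $G^2$ has average $\lesssim1/x$ along each row. Hence there is $\tau\gtrsim1$ such that $|G(n,r)|\ge\tau$ for a proportion $\gtrsim1/x$ of all pairs.

Let $\delta=c/4$, and choose $\lceil x^{1-\delta}\rceil$ points $r_i\in T$ independently and uniformly. Define
\[
 T_i=\Bigl\{n\in T:\ |G(n,r_i)|\ge\tau,\ \sum_{j\ne i}G(n,r_j)^2\le x^{-\delta/2}\Bigr\}.
\]
These sets are disjoint, and $\#T_i\lesssim\#T/x$ by (b). For a given $n$, the second condition is independent of the first, and holds with probability at least $1/2$ by Markov's inequality. So we can fix the $r_i$ with $\sum\#T_i\gtrsim x^{-\delta}\#T$.

Choose $I_i\subseteq T_i$ indexing a basis for the span of the $a_n$ with $n\in T_i$, and put $J=\sum\#I_i\le x^2$. Let $k=\lceil20/\delta\rceil$. Form the matrix which has, for each $i$ and each $n\in I_i$, the column
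\[
 \left(\frac{G(n,r_j)^k}{G(n,r_i)^k}\,a_n\right)_j.
\]
Up to scaling the columns, its rows are restrictions of functions in $W^{k+1}$. Its rank is therefore $\lesssim x$.

Deleting the entries with $j\ne i$ leaves a block diagonal matrix whose blocks are bases of sublattices of $\Lambda$. Its $J$ singular values are at most $x^2$, and their product is at least $1$ by (a). At least $J/2$ of them are thus at least $x^{-2}$. The deleted part has norm at most $\sqrt J\,R\tau^{-k}x^{-\delta k/4}\lesssim x^{-3}$. So the original matrix has rank at least $J/2$, and $J\lesssim x$.

Order the nonempty sets $T_i$ by increasing $\#I_i/\#T_i$, and take the shortest initial segment containing at least $x^{-2\delta}\#T$ points. It contains at most twice that many, so the sum of $\#I_i$ over the segment is $\lesssim x^{-\delta}J\lesssim x^{1-\delta}$. We have found at least $x^{1+c/3}$ vectors $a_n$ in a space of dimension $\lesssim x^{1-\delta}$. This contradicts Lemma~\ref{lem:span} and proves Proposition~\ref{prop:small}.

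\section{Proof of the main estimate}\label{sec:main}

Suppose that Proposition~\ref{prop:main} fails, and normalize the system by Lemma~\ref{lem:normal}. From now on $\Lambda$, $t$, $R$ and the vectors $v_n$ stay fixed. We will several times replace $S$ by a subset of size $\gtrsim x^2$, and $\E$ denotes the average over the current set $S$. We regard each $f\in\RR^d$ as the function $f(n)=\ip f{v_n}$ on $S$. After a first replacement,
\begin{equation}\label{eq:iso}
 1\lesssim|v_n|\le1,\qquad \E f^2\lesssim\frac{|f|^2}x\quad(f\in\RR^d).
\end{equation}

\subsection{Points near a subspace}

Fix $c$. For large $x$, no subspace $U$ of dimension at most $x^{1-c}$ has $x^{1+c}$ of the points $v_n$ within distance $x^{-c}$. Otherwise, restrict the system to those points, contract $U$ by the factor $x^{-c}$ while fixing $U^\perp$, and double all vectors. The result has radius $O(x^{-c}R)$. By Lemmas~\ref{lem:span} and~\ref{lem:normal}(a), its weight is at least
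\[
 (d/5-1)\log2-x^{1-c}\log x\gtrsim x.
\]
This contradicts Proposition~\ref{prop:small}.

Whenever a subspace $U$ with $1\le\dim U\le x^{1-2c}$ has more than $x^{3c}\dim U$ remaining points within distance $x^{-c}$, delete $\lceil x^{3c}\dim U\rceil$ of them. The sum of the dimensions used cannot reach $x^{1-2c}$. For when it first did, the sum of the subspaces would violate the previous paragraph. Hence only $O(x^{1+c})$ points are deleted.

Letting $c$ tend to zero sufficiently slowly, we obtain a number $\xi=x^{o(1)}$ with the following property. Call $n$ \emph{near} $U$ if $\dist(v_n,U)\le1/\xi$. Then
\begin{equation}\label{eq:near}
 \#\{n\in S:n\text{ is near }U\}\le\xi\nu
 \qquad\text{if }\dim U\le\nu\text{ and }1\le\nu\le x/\xi.
\end{equation}
If $n$ is not near $U$, then
\begin{equation}\label{eq:separate}
 \text{there is }f\perp U\text{ with }f(n)=1\text{ and }|f|\lesssim1.
\end{equation}

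\subsection{There are few cubic forms}

\begin{lemma}\label{lem:cubic}
If $V$ is the space of functions on $S$ spanned by $f_1,\ldots,f_s\in\RR^d$, where $1\le s\le x^{0.7}$, then $\dim V^3\ll sx$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of $f\in[-1,1]^d$ with $|f(n)|\le1$ for all $n\in S$.

First suppose that each $f_j$ lies in $\Lambda^*\cap(\log^6x)\mathcal B$. For $a\in\Lambda$, write $\mathbf f(a)=(\ip{f_j}a)_j\in\Z^s$. Assume that $J=\lceil C_1sx\rceil$ cubic monomials in $\mathbf f(a_n)$ are linearly independent as functions of $n$, where $C_1$ is a large constant. Each is $\lesssim x^3$ in size. By Hoeffding's inequality, at least half of their $2^J$ combinations with signs $\pm1$ are $\lesssim x^3\sqrt J\lesssim x^{3.85}$ in size throughout $S$.

The gradients of these combinations at $\mathbf f(t)$ take at most $e^{O(sx)}$ values. If $C_1$ is large enough, two of the gradients agree. The difference $F$ of the two combinations is a homogeneous integer polynomial with $\nabla F(\mathbf f(t))=0$, and so $F(\mathbf f(t))=0$ by Euler's identity. Since $\mathbf f(a_n)\equiv\mathbf f(t)\pmod n$, Taylor's formula shows that $n^2$ divides $F(\mathbf f(a_n))$. As $n^2\gtrsim x^4$, all these values vanish, contrary to independence.

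To reduce to this case, we show that
\begin{equation}\label{eq:cover}
 \RR^d=\Lambda^*+(\log^4x)\mathcal B.
\end{equation}
A centered Gaussian vector with covariance $I/(10\log x)$ lies in $\mathcal B$ with probability at least $1/2$. So every orthogonal projection of $\mathcal B$ to $k$ dimensions has volume at least $\frac12(10\log x)^{-k/2}$. Any projection of $\Lambda^*$ that is a lattice is dual to a sublattice of $\Lambda$, and so has determinant at most $1$. Theorem~\ref{thm:RR} now gives \eqref{eq:cover}.

Let $f_1,\ldots,f_s$ be arbitrary, and put $J=\dim V^3\le x^2$. The matrix of cubic monomials in $\mathbf f(a_n)$ has a nonzero $J\times J$ minor. This minor is a polynomial of degree $3J$ in the $f_j$. By \eqref{eq:cover}, $\Lambda^*$ contains $d$ independent vectors of length at most $x^2$. We can therefore replace the $f_j$ by combinations of these vectors, with integer coefficients in $[0,3J]$, so that the minor stays nonzero. It is then an integer of size $x^{O(J)}$.

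If the matrix has rank at most $J/2$ modulo a prime $p$, then $p^{\lceil J/2\rceil}$ divides the minor. The product of all such primes is thus $x^{O(1)}$. Hence the rank exceeds $J/2$ modulo some prime $p\ll\log x$. By \eqref{eq:cover}, each $f_j$ is congruent modulo $p\Lambda^*$ to a vector in $(\log^6x)\mathcal B$. These new vectors give the same matrix modulo $p$, so the first case yields $J/2\ll sx$.
\end{proof}

We need an analytic form of this bound. For a trilinear form $F$ on $\RR^d$, let $\|F\|$ be its Hilbert--Schmidt norm, and put $F(n)=F(v_n,v_n,v_n)$. Define
\[
 I_0=\E\,F(n)^2,\qquad
 I_1=\E\bigl(|F(\cdot,v_n,v_n)|^2+|F(v_n,\cdot,v_n)|^2+|F(v_n,v_n,\cdot)|^2\bigr).
\]
Call $F$ a \emph{peak at $n$} if, for some real $s$ with $1\le s\le x^{2/3}$,
\begin{equation}\label{eq:peak}
 sI_0+I_1+s^{-2}\|F\|^2<x^{-1.004}F(n)^2.
\end{equation}

\begin{lemma}\label{lem:peak}
The proportion of $n\in S$ at which there is a peak is $\lesssim x^{-0.004}$.
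\end{lemma}

\begin{proof}
At the cost of a constant in \eqref{eq:peak} and a factor $O(\log x)$ in the conclusion, we may fix $s$ to be a power of two. Take independent standard Gaussian vectors $\gamma_{ij}\in\RR^d$, for $i\le3$ and $j\le s$, and let $V$ be the space of functions they span. Let $\kappa(n)$ be the sum of the squares, at $n$, of a basis of $V^3$ that is orthonormal with respect to $\E$. Then $\E\kappa\ll sx$ by Lemma~\ref{lem:cubic}, and $g(n)^2\le\kappa(n)\E g^2$ for all $g\in V^3$.

Write $\mathbf E$ for expectation over the $\gamma_{ij}$. The matrices $M_i=s^{-1}\sum_j\gamma_{ij}\gamma_{ij}^{\mathsf T}$ are independent and have mean $I$. For $|v|\le1$, they satisfy
\[
 \mathbf E\,(M_iv)(M_iv)^{\mathsf T}=(1+1/s)vv^{\mathsf T}+|v|^2I/s\preceq2vv^{\mathsf T}+I/s.
\]
Given $F$, the function $\widetilde F(n)=F(M_1v_n,M_2v_n,M_3v_n)$ belongs to $V^3$ and has mean $F(n)$. The last display and \eqref{eq:iso} give
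\[
 \mathbf E\,\E\widetilde F^2\lesssim I_0+\frac{I_1}s+\frac{\|F\|^2}{s^2x}+\frac{\|F\|^2}{s^3}
 \ll\frac{sI_0+I_1+s^{-2}\|F\|^2}s.
\]
By the Cauchy--Schwarz inequality, $F(n)^2\le\mathbf E\kappa(n)\cdot\mathbf E\,\E\widetilde F^2$. A peak at $n$ therefore forces $\mathbf E\kappa(n)\gtrsim sx^{1.004}$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Constructing peaks}

It remains to contradict Lemma~\ref{lem:peak}. Put $g_r(n)=\ip{v_r}{v_n}$. For a function $w\ge0$ on $S$ and $\nu\ge1$, let $U(w,\nu)$ be spanned by eigenvectors for the $\lfloor\nu\rfloor$ largest eigenvalues of $\E\,w(n)v_nv_n^{\mathsf T}$. This matrix has trace at most $\E w$, so
\begin{equation}\label{eq:top}
 \E\,wf^2\le\frac{|f|^2\,\E w}\nu\qquad(f\perp U(w,\nu)).
\end{equation}
If $F=f_1\otimes f_2\otimes f_3$ with $|f_i|\lesssim1$, then $\|F\|\lesssim1$, $I_0=\E f_1^2f_2^2f_3^2$, and $I_1\lesssim\sum_{i<j}\E f_i^2f_j^2$. Note also that $\E f_i^4\lesssim1/x$ by \eqref{eq:iso}.

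A \emph{cluster} is a set of $\lceil x^{0.99}\rceil$ elements of $S$ on which $\phi(n)^2\ge x^{-0.01}$ for a single unit vector $\phi$. Take a maximal family of disjoint clusters. It has at most $x^{1.01}$ members.

\paragraph{Case 1: the clusters cover at least half of $S$.}
Replace $S$ by their union, and let $\phi_i$ be the unit vector of the $i$th cluster. Let $\Pi_i$ be the orthogonal projection onto $U(\phi_i^2,x^{0.1})$. The function $w_i(n)=|\Pi_iv_n|^2$ has $\E w_i\lesssim x^{-0.9}$. Put
\[
 U_i=U(\phi_i^2,x^{0.1})+U(\phi_i^2,x^{0.7})+U(w_i,x^{0.7}).
\]
By \eqref{eq:near}, only $\lesssim x^{1.71}$ points are near the space $U_i$ of their own cluster. Let $n$ be any other point, in cluster $i$, and put $y_n=v_n-\Pi_iv_n$. Then $y_n(n)=|y_n|^2\gtrsim1$.

Suppose first that $\E y_n^4\le x^{-1.03}$. Choose $f\perp U_i$ by \eqref{eq:separate}, and let $F=\phi_i\otimes y_n\otimes f$. By \eqref{eq:top} and the Cauchy--Schwarz inequality,
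\[
 F(n)^2\gtrsim x^{-0.01},\qquad I_0\le\E\phi_i^2f^2\lesssim x^{-1.7},\qquad I_1\lesssim x^{-1.015}.
\]
So $F$ is a peak at $n$, with $s=x^{0.6}$.

Now suppose that $\E y_n^4>x^{-1.03}$. By \eqref{eq:iso}, a proportion $\gg x^{-1.03}$ of the $r\in S$ satisfy $y_n(r)^2\ge x^{-0.04}$. Random sampling gives a set $\mathcal D\subseteq S$ of at most $x^{1.04}$ points that contains such an $r=r(n)$ for every $n$ of this kind. For $r\in\mathcal D$, put $V_r=U(g_r^2,x^{0.1})$.

Divide the spaces $U_i$ into $O(x^{0.72})$ batches, and the spaces $V_r$ into $O(x^{0.15})$ batches, so that each batch has total dimension at most $x^{0.99}$. Apply \eqref{eq:near} to the span of each pair of batches. This shows that only $\lesssim x^{1.86}$ of the points $n$ are near their own space $U_i+V_{r(n)}$.

For any other $n$, write $r=r(n)$ and $z=v_r-\Pi_iv_r$. Choose $f\perp U_i+V_r$ by \eqref{eq:separate}, and let $F=\phi_i\otimes z\otimes f$. We have $z(n)=y_n(r)$, so $F(n)^2\ge x^{-0.05}$. Since $z^2\le2g_r^2+2w_i$ on $S$, the bound \eqref{eq:top} gives
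\[
 \E\phi_i^2z^2\lesssim x^{-1.1},\qquad
 \E\phi_i^2f^2\lesssim x^{-1.7},\qquad
 \E z^2f^2\lesssim x^{-1.1}+x^{-1.6}.
\]
Thus $I_0\lesssim x^{-1.7}$ and $I_1\lesssim x^{-1.1}$, and $F$ is again a peak with $s=x^{0.6}$. Almost every point has a peak, contrary to Lemma~\ref{lem:peak}.

In the two remaining cases the clusters cover less than half of $S$. Replace $S$ by the uncovered set, which contains no cluster. For a unit vector $f$, separating the points with $f(n)^2\ge x^{-0.01}$ from the rest gives
\begin{equation}\label{eq:flat}
 \E f^4\lesssim x^{-1.01}.
\end{equation}

\paragraph{Case 2: $\E g_n^4>x^{-1.49}$ for at least half of the $n\in S$.}
By dyadic pigeonholing, there are numbers $\tau,\mu$ and a set $S_1$ of $\gtrsim x^2$ points with the following property. For each $n\in S_1$, at least $\mu\#S$ points $r$ satisfy $|g_n(r)|\ge\tau$, and
\[
 x^{-1.49}<\E g_n^4\lesssim\tau^4\mu.
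\]
Let $\theta_-$ and $\theta_+$ be the smaller and the larger of $\tau^2$ and $x\tau^2\mu$. By \eqref{eq:iso},
\[
 \theta_+\lesssim1,\qquad \theta_-\theta_+=x\tau^4\mu\gtrsim x^{-0.49}.
\]
Both $x$ and $\mu\#S$ are $\gtrsim x\theta_-/\tau^2$, and this last quantity is $\gtrsim x^{0.51}$. We can therefore choose $\nu\gtrsim x\theta_-/\tau^2$ with $1\le\nu\le x/\xi$ and $\xi\nu\le\mu\#S_1/4$.

By \eqref{eq:near}, there are at most $\xi\nu\#S$ pairs $(n,r)$ with $n$ near $U(g_r^2,\nu)$. So for at least half of the $n\in S_1$, there is a set $\mathcal N$ of at least $\mu\#S/2$ points $r$ such that $|g_n(r)|\ge\tau$ and $n$ is not near $U(g_r^2,\nu)$. Fix such an $n$. For $r\in\mathcal N$, choose $f_r\perp U(g_r^2,\nu)$ by \eqref{eq:separate}, and define the bilinear form
\[
 Q=\frac1{\#\mathcal N}\sum_{r\in\mathcal N}\frac{v_r\otimes f_r}{g_n(r)}.
\]
Then $Q(v_n,v_n)=1$. The triangle inequality and \eqref{eq:top} give $\|Q\|^2\lesssim\tau^{-2}$ and
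\begin{equation}\label{eq:Q}
 \E_k\,Q(v_k,v_k)^2\lesssim\frac1{\tau^2x\nu}\lesssim\frac1{x^2\theta_-}.
\end{equation}
We can also write $Q=\E_r\,v_r\otimes b_r$, with $\E_r|b_r|^2\lesssim1/(\mu\tau^2)$. Pairing with an arbitrary matrix and using \eqref{eq:iso} yields $\|Q\|^2\lesssim1/(x\mu\tau^2)$. Hence $\|Q\|^2\lesssim1/\theta_+$.

Take $F=Q\otimes v_n$, so that $F(n)\gtrsim1$ and $\|F\|^2\lesssim1/\theta_+$. Both $I_0$ and the third term of $I_1$ are bounded by \eqref{eq:Q}. For the other two terms of $I_1$, apply \eqref{eq:flat} to the columns of $Q$ to get
\[
 \E_k\,g_n(k)^2|Q(v_k,\cdot)|^2
 \le(\E g_n^4)^{1/2}\bigl(\E_k|Q(v_k,\cdot)|^4\bigr)^{1/2}
 \lesssim\frac{\theta_+}{\sqrt x}\cdot x^{-0.505}\|Q\|^2\lesssim x^{-1.005},
\]
and argue likewise with the rows. Let $s=x^{0.505}/\sqrt{\theta_+}$. This lies in $[1,x^{2/3}]$, because $\theta_+\gtrsim x^{-0.245}$. Moreover,
\[
 \frac s{x^2\theta_-}=\frac{x^{-1.495}\sqrt{\theta_+}}{\theta_-\theta_+}\lesssim x^{-1.005},
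 \qquad s^{-2}\|F\|^2\lesssim x^{-1.01}.
\]
So $F$ is a peak at $n$. There are $\gtrsim x^2$ such points, contrary to Lemma~\ref{lem:peak}.

\paragraph{Case 3: $\E g_n^4\le x^{-1.49}$ for at least half of the $n\in S$.}
Replace $S$ by these points, so that $\E g_n^4\ll x^{-1.49}$ for every $n$. If $\E g_n^6\le x^{-1.51}$, then $v_n\otimes v_n\otimes v_n$ is a peak at $n$, with $s=x^{0.505}$.

Suppose instead that $\E g_n^6>x^{-1.51}$. The points $r$ with $g_n(r)^2<x^{-0.03}$ contribute $O(x^{-1.52})$ to this average. Hence $\gtrsim x^{0.49}$ points $r$ have $g_n(r)^2\ge x^{-0.03}$. By \eqref{eq:near}, only $\lesssim x^{2.4}$ pairs $(n,r)$ have $n$ near $U(g_r^4,x^{0.4})$. Apart from $\lesssim x^{1.91}$ values of $n$, we can therefore choose $r$ with $g_n(r)^2\ge x^{-0.03}$ for which \eqref{eq:separate} provides $f\perp U(g_r^4,x^{0.4})$. The form $F=v_r\otimes v_r\otimes f$ satisfies
\[
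 F(n)^2\ge x^{-0.06},\qquad I_0\lesssim x^{-1.89},\qquad
 I_1\lesssim\E g_r^4+(\E g_r^4\cdot\E f^4)^{1/2}\lesssim x^{-1.245}.
\]
It is a peak at $n$, with $s=x^{0.6}$. Once more almost every point has a peak, contrary to Lemma~\ref{lem:peak}.

All three cases are impossible. This completes the proof of Proposition~\ref{prop:main}, and with it the proof of Theorem~\ref{thm:main}.

\end{document}
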